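\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[Monotonicity below the Kato exponent]{Ricci curvature and monotonicity below the Kato exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Colding--Minicozzi quantities $A_\beta$, defined from the Green's function of an open $n$-manifold with nonnegative Ricci curvature, are known to be monotone for $\beta\geq\frac{n-2}{n-1}$. We prove that monotonicity persists on an interval below this exponent that depends only on $n$, and that it fails for small $\beta>0$. Completeness is essential: on manifolds with boundary, $\frac{n-2}{n-1}$ is optimal.
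\end{abstract}

\maketitle

\section{Introduction}

Colding and Minicozzi, \cite{CM}, placed the monotonicity formulas of \cite{C} in a family indexed by a power $\beta$ of the gradient. They proved monotonicity for
\[
\beta\geq\beta_0\equiv\frac{n-2}{n-1}\, .
\]
This exponent comes from the refined Kato inequality: it is the smallest positive power for which $|\nabla h|^\beta$ is subharmonic for all harmonic $h$; cf. \cite{SW}. The same threshold appears in the extensions to capacitary potentials, \cite{AM}, \cite{AFM}, and to RCD spaces, \cite{GV}, and it is the case $p=2$ of the threshold for $p$-harmonic functions, \cite{BFM}, \cite{Wa}. We will see that it is not the true threshold for the Green's function.

\subsection{Monotonicity below $\beta_0$}

Let $M^n$, $n\geq3$, be complete and nonparabolic with $\Ric\geq0$. Let $G$ be the minimal positive Green's function with pole $p$, normalized to be asymptotic to $\dist(p,\cdot)^{2-n}$ at $p$. Set $u=G^{\frac1{2-n}}$ and
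\begin{equation}
A_\beta(r)=r^{1-n}\int_{u=r}|\nabla u|^{1+\beta}\, .
\end{equation}
The main theorem of \cite{CM} gives that $A_\beta$ is nonincreasing for $\beta\geq\beta_0$. Our main theorem enlarges this range in every dimension, with no additional hypothesis.

\begin{Thm}\label{t:main}
There is $\epsilon_n\in(0,\beta_0)$, depending only on $n$, so that $A_\beta$ is nonincreasing for every such $M$ and every $\beta\geq\beta_0-\epsilon_n$. Moreover, if $\beta_0-\epsilon_n\leq\beta\leq\beta_0$ and $r$ is a regular value of $u$, then
\begin{equation}\label{e:main}
A_\beta'(r)\leq\tfrac12\,A_{\beta_0}'(r)\leq0\, .
\end{equation}
\end{Thm}

Below $\beta_0$, the integrand in the formula of \cite{CM} for $-A_\beta'$ has a negative term, involving the normal derivative of $|\nabla u|$. We show that, after integration, this term is controlled by the positive ones, uniformly over all $M$, collapsed or not. The proof has to use the geometry on both sides of the level set. Indeed, Example \ref{x:boundary} shows that the statement fails for every $0<\beta<\beta_0$ on flat manifolds with boundary. One ingredient, Proposition \ref{p:below}, is a uniform $W^{1,2}$ estimate for a power of $|\nabla h|$ below the exponent $\beta_0/2$ of \cite{GV}.

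\subsection{Small exponents}

Since $A_0$ is constant, and $A_\beta$ is nonincreasing for all $\beta>0$ when $M$ is rotationally symmetric about $p$, one might hope for monotonicity on the whole range $\beta>0$. This is false.

\begin{Thm}\label{t:small}
For each $n\geq3$, there are a complete metric on $\RR^n$ with nonnegative sectional curvature and Euclidean volume growth, a pole $p$, and $r_1<r_2$ so that $A_\beta(r_1)<A_\beta(r_2)$ for all sufficiently small $\beta>0$.
\end{Thm}

The failure comes from a cubic term in the entropy of the flux measure. The idea of using such a term is due to Wolff, \cite{W}, who introduced it for harmonic measure in $\RR^3$.

Let $\beta_*(n)$ be the infimum of the $\beta>0$ above which monotonicity holds on every $M^n$. The two theorems give
\[
0<\beta_*(n)<\frac{n-2}{n-1}\, .
\]
We do not determine $\beta_*(n)$, and we have not computed a value for $\epsilon_n$.

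\section{The gradient of a harmonic function}

In this section, $M^n$ is complete and noncompact with $\Ric\geq0$. We write $|E|$ for volume, $\fint$ for averages, and $kB$ for the ball concentric with $B$ and $k$ times as large. The positive constants $c,C$ depend only on $n$, and subscripts show further dependence.

\subsection{Standard estimates}

We will use volume doubling and the $L^1$ and $L^2$ Poincar\'e inequalities, \cite{Bu}. Let $B=B_s(x)$. Since $M$ is noncompact, they give $\|\xi\|_2\leq Cs\|\nabla\xi\|_2$ for $\xi\in W^{1,2}_0(B)$. They also give that the maximal operator $\mathcal M$ is bounded on $L^2$ and that, for Lipschitz $\xi$,
\begin{equation}\label{e:max}
\fint_B|\xi-\xi(x)|\leq Cs\,\mathcal M(|\nabla\xi|)(x)\, .
\end{equation}
We also need the following. In the first three, $2$ can be replaced by any fixed number greater than $1$.
\begin{itemize}
\item Gradient estimate, \cite{CY}: if $v>0$ is harmonic on $2B$, then $|\nabla v|\leq Cv/s$ on $B$. In particular, $\sup_Bv\leq C\inf_Bv$.
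\item Mean value inequality, \cite{LS}: if $U\geq0$ is subharmonic on $2B$ and $a>0$, then $\sup_BU^a\leq C_a\fint_{2B}U^a$.
\item Weak Harnack inequality: there is $q=q(n)>1$ so that if $U\geq0$ is superharmonic on $2B$, then
\[
\Big(\fint_BU^q+s^q|\nabla U|^q\Big)^{1/q}\leq C\inf_BU\, .
\]
The bound for $U$ is Moser's, using the Sobolev inequality of \cite{SC}. The bound for $\nabla U$ follows from it by H\"older's inequality and the Caccioppoli inequality for $U^a$, with $a<\frac12$ close to $\frac12$.
\item Segment inequality, \cite{ChC}: if $S,S'\subset B$, $g\geq0$, and $\omega_{y,y'}:[0,1]\to M$ is the minimal geodesic from $y$ to $y'$, then
\[
\int_S\int_{S'}\int_0^1g(\omega_{y,y'}(\tau))\,d\tau\leq C\,(|S|+|S'|)\int_{2B}g\, .
\]
(For fixed $y$ and $\tau\geq\frac12$, the map $y'\mapsto\omega_{y,y'}(\tau)$ has Jacobian at least $2^{-n}$.)
\item Heat kernel bound, \cite{LY}: $e^{\tau\Delta}g(x)\geq c\fint_{B_{2\sqrt\tau}(x)}g$ for $g\geq0$.
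\end{itemize}

Throughout, $h$ is harmonic on the balls that appear, and
\[
w=|\nabla h|\, ,\qquad F=w^{\beta_0}\, ,\qquad \nn=\nabla h/w\, .
\]
Let $\nabla^T$ be the part of the gradient orthogonal to $\nn$, defined to be zero where $w=0$. Let $\II_0$ be the trace-free second fundamental form of the level sets. Where $w>0$, the Bochner formula gives, as in \cite{CM},
\begin{gather}
\Delta F=\beta_0F\,\big(|\II_0|^2+\Ric(\nn,\nn)\big)+\frac{|\nabla^TF|^2}{F}\, ,\label{e:bochner}\\
|\Hess_h|^2=w^2|\II_0|^2+2|\nabla^Tw|^2+\tfrac n{n-1}\langle\nabla w,\nn\rangle^2\, .\notag
\end{gather}
Thus $F$ is continuous and subharmonic everywhere, $F\in W^{1,2}_{\rm loc}$, and its distributional Laplacian is a nonnegative measure $\mu$. For open sets $E$, we have
\begin{equation}\label{e:tan}
\int_E|\nabla^TF|^2\leq\int_EF\,d\mu\, .
\end{equation}
Where $0<F\leq1$, we have $F^2\leq w\leq F$ and
\begin{equation}\label{e:hess}
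|\Hess_h|\leq C\big(\sqrt{\Delta F}+|\nabla F|\big)\, .
\end{equation}
Finally, if $\zeta$ is Lipschitz with compact support and $F\leq a$ on the support, then the Caccioppoli inequality gives
\begin{equation}\label{e:cacc}
a^{-1}\int\zeta^2|\nabla F|^2+\int\zeta^2\,d\mu\leq Ca\int|\nabla\zeta|^2\, .
\end{equation}

\subsection{The tangential gradient}

The next lemma shows that $w$ cannot drop at a point unless a Riesz potential of $|\nabla^TF|$ is large there. It uses only one side of the level set through the point.

\begin{Lem}\label{l:point}
Given $\gamma>0$, there is $\delta>0$ with the following property. Let $s_k=2^{-k}s$ and $B^k=B_{s_k}(x)$, and let $g=|\nabla^TF|\,1_{\{h>h(x)\}}$. If $w\leq1$ on $B^0$, $\sup_{B^1}w\geq1-\delta$ and $\sum_{k\geq0}s_k\fint_{B^k}g\leq\delta$, then $w(x)\geq1-\gamma$.
\end{Lem}

\begin{proof}
We may assume that $h(x)=0$. We will choose a small $\sigma=\sigma(n)$, and may then assume that $\gamma$ is small depending on $\sigma$. Set
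\[
m_k=\sup_{B^k}w\, ,\qquad S_k=B^k\cap\{\sigma s_k<h<2\sigma s_k\}\, ,\qquad c_k=\fint_{S_k}w^2\, .
\]
The weak Harnack inequality for $1-w$ gives, for $k\geq1$,
\begin{equation}\label{e:mk}
\fint_{B^k}(1-w+s_k|\nabla w|)\leq C(1-m_k)\, ,\qquad 1-m_{k+1}\leq C(1-m_k)\, .
\end{equation}

Suppose that $k\geq3$ and $m_k\geq1-\gamma$, so that $m_{k+3}\geq\frac12$. We will compare $c_k$ and $c_{k+1}$. By the gradient estimate, $h$ takes values above $cs_k$ and below $-cs_k$ on $B^{k+1}$. Since $w\leq1$, the sets $\{h>2\sigma s_k\}$ and $\{h<0\}$ each fill a definite fraction of $B^k$. The $L^1$ Poincar\'e inequality for $h$, truncated at $\sigma s_k$ and $2\sigma s_k$, gives $|S_k|\geq c\sigma|B^k|$. The same holds for $S_{k+1}$.

Let $T=B^{k-1}\cap\{0<h<3\sigma s_k\}$. Testing $\Delta h=0$ against a cutoff times a truncation of $h$ gives $\int_Tw^2\leq C\sigma|B^k|$. Testing $2|\Hess_h|^2\leq\Delta w^2$ against a cutoff bounds the Hessian by \eqref{e:mk}. Hence
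\[
|T|\leq C(\sigma+\gamma)|B^k|\, ,\qquad s_k^2\fint_{B^{k-1}}|\Hess_h|^2\leq C\gamma\, .
\]
Set $\theta_k=m_{k-2}-m_{k-1}$ and $U=m_{k-2}-w$. The weak Harnack inequality gives
\begin{equation}\label{e:U}
\Big(\fint_{B^{k-1}}U^q+s_k^q|\nabla w|^q\Big)^{1/q}\leq C\theta_k\, .
\end{equation}

Call a pair $(y,y')\in S_k\times S_{k+1}$ good if $\omega=\omega_{y,y'}$ satisfies $\int_0^1|(h\circ\omega)''|\leq\sigma s_k/4$. By the segment inequality, the proportion of bad pairs is at most $C\sqrt\gamma\,\sigma^{-2}$. For a good pair, $\omega$ lies in $T$ and $|(h\circ\omega)'|\leq2\sigma s_k$. Splitting $\nabla w^2$ into tangential and normal parts gives
\[
|(w^2\circ\omega)'|\leq Cs_k\,g+4\sigma s_k|\nabla w|\,1_T\, .
\]
For a bad pair, we use $|w^2(y)-w^2(y')|\leq2U(y)+2U(y')$. Averaging over all pairs, the segment inequality, H\"older's inequality and \eqref{e:U} give
\begin{align*}
|c_k-c_{k+1}|\leq{}&\frac C\sigma\,s_k\fint_{B^{k-1}}g\\
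&+C\Big[(\sigma+\gamma)^{1-\frac1q}+(\sqrt\gamma\,\sigma^{-2})^{1-\frac1q}\sigma^{-\frac1q}\Big]\theta_k\, .
\end{align*}
Choose $\sigma$, and then $\gamma$, so that the coefficient of $\theta_k$ is at most $\frac12$.

For $\delta$ small, \eqref{e:mk} gives $m_3\geq1-\gamma$ and $1-c_3\leq C\delta/\sigma$. If $m_j\geq1-\gamma$ for some $j\geq3$, then $\sum_{k=3}^j\theta_k\leq\gamma$, so
\[
1-m_{j+1}\leq1-c_{j+1}\leq C\delta/\sigma+\gamma/2\leq\gamma\, .
\]
By induction, $w(x)=\lim m_j\geq1-\gamma$.
\end{proof}

As a consequence, the set where $F$ drops has capacity bounded by $\mu$.

\begin{Cor}\label{c:cap}
Given $\gamma>0$, there is $\delta>0$ with the following property. Suppose that $B=B_s(z)$, $F\leq1$ on $4B$, $\sup_{2B}F\geq1-\delta$, and $a\in[-\infty,\infty)$. Then there is a Lipschitz $\zeta$ with compact support in $2B$ so that $\zeta\geq1$ on $K=\overline B\cap\{h\geq a,\ F\leq1-\gamma\}$ and
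\[
\int|\nabla\zeta|^2+s^{-2}\zeta^2\leq C_\gamma\int_{2B\cap\{h>a\}}F\,d\mu\, .
\]
\end{Cor}

\begin{proof}
Let $g=|\nabla^TF|\,1_{2B\cap\{h>a\}}$ and $\zeta_\sigma=\int_\sigma^{s^2}\tau^{-1/2}e^{\tau\Delta}g\,d\tau$. The spectral theorem gives $\|\nabla\zeta_\sigma\|_2\leq\sqrt\pi\,\|g\|_2$ and $\|\zeta_\sigma\|_2\leq2s\|g\|_2$. If $x\in K$, then $w(x)\leq1-\gamma$, while $\sup_{B_{s/2}(x)}w\geq1-C\delta$ by the weak Harnack inequality. Lemma \ref{l:point}, with $\gamma/2$, and the heat kernel bound give $\zeta_0(x)>c_\gamma$. Since $K$ is compact and the smooth functions $\zeta_\sigma$ increase to $\zeta_0$, we get $\zeta_\sigma>c_\gamma$ on $K$ for some $\sigma>0$. Multiply $\zeta_\sigma/c_\gamma$ by a cutoff and use \eqref{e:tan}.
\end{proof}

\subsection{The normal gradient}

If $\mu=0$, then $F$ is locally an affine function of $h$, as it is on a cone. The next lemma gives a linear estimate for this. The proof applies the subharmonicity \eqref{e:bochner} to two perturbations of $h$.

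\begin{Lem}\label{l:korn}
Let $B=B_s(z)$ and $\eta>0$. If $F\leq1$ on $16B$ and $\sup_BF\geq\eta$, then there is a constant $\lambda$ with $|\lambda|\leq C_\eta/s$ and
\[
\int_B|\nabla F-\lambda\nabla h|^2\leq C_\eta\,\mu(8B)\, .
\]
\end{Lem}

\begin{proof}
Take $s=1$, let the constants depend on $\eta$, and set $E=\mu(8B)/|B|$. Let $v$ be harmonic on $8B$ with $v-F\in W^{1,2}_0(8B)$, so that $F\leq v\leq1$. On $4B$, we have $|\nabla v|\leq C$ and $v\geq2\eta_1$ for some $\eta_1=c\eta$. For any $a\geq0$,
\begin{equation}\label{e:trunc}
\int_{8B}|\nabla\min\{v-F,a\}|^2\leq a\,\mu(8B)\, .
\end{equation}
Taking $a=\inf_{4B}(v-F)$, the Poincar\'e inequality on $W^{1,2}_0(8B)$ gives $a\leq CE$. Combining the weak Harnack inequality, \eqref{e:trunc} with $a=1$, and \eqref{e:tan}, we get
\[
\fint_{4B}Q\leq CE\, ,\qquad\text{where }Q=(v-F)+|\nabla^Tv|^2\, .
\]
Choose $y\in B$ with $Q(y)\leq CE$. We may assume that $Q(y)\leq\eta_1$, since otherwise $E\geq c$ and $\lambda=0$ works by \eqref{e:cacc}. Then $F(y)\geq\eta_1$. Let $\lambda=\langle\nabla v,\nabla h\rangle/w^2$ at $y$, so that $|\lambda|\leq C$. Set $\psi=\tau(v-\lambda h)$, with $\tau=\tau(n,\eta)>0$ so small that $|\nabla\psi|\leq\eta_1^2/2$ on $4B$. Since $h\pm\psi$ are harmonic, the function
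\[
\Xi=2v-|\nabla(h+\psi)|^{\beta_0}-|\nabla(h-\psi)|^{\beta_0}
\]
is superharmonic. Where $F\geq\eta_1$, Taylor expansion and the strict concavity of $x^{\beta_0}$ give
\[
c|\nabla\psi|^2-CQ\leq\Xi\leq C|\nabla\psi|^2+CQ\, .
\]
The lower bound also holds where $F<\eta_1$, since $Q\geq\eta_1$ there. The mean value inequality for $\max\{-\Xi,0\}$ now gives $\Xi\geq-CE$ on $2B$. At $y$, we have $\nabla\psi=\tau\nabla^Tv$, so $\Xi(y)\leq CE$. By the weak Harnack inequality, $\fint_B\Xi\leq CE$. Therefore $\fint_B|\nabla\psi|^2\leq CE$, and the lemma follows from \eqref{e:trunc} with $a=1$.
\end{proof}

We next show that $\mu$ cannot concentrate where $F$ is small.

\begin{Lem}\label{l:band}
Let $B=B_s(z)$ and $\eta>0$. If $F\leq1$ on $8B$ and $F\geq\eta$ at some $y_0\in2B$, then
\[
\mu(B)\leq C_\eta\int_{8B}F\,d\mu\, .
\]
\end{Lem}

\begin{proof}
Take $s=1$ and set $E=|B|^{-1}\int_{8B}F\,d\mu$. By \eqref{e:cacc}, we may assume that $E$ is small depending on $\eta$.

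We first prove a local statement. For each $\eta'>0$ there is $r(\eta')>0$ so that, if $r\leq r(\eta')$, $y\in3B$ and $\sup_{B_r(y)}F\geq\eta'$, then
\begin{equation}\label{e:local}
\mu(B_r(y))+\int_{B_r(y)}|\nabla F-\lambda\nabla h|^2\leq C_{\eta',r}\,E\,|B|
\end{equation}
for some $|\lambda|\leq C_{\eta',r}$. Let $\delta$ be given by Corollary \ref{c:cap} with $\gamma=\frac12$. If $r(\eta')$ is small, the pigeonhole principle gives $\rho\in[16r(\eta'),1]$ with $\sup_{B_{2\rho}(y)}F\geq(1-\delta)\sup_{B_{4\rho}(y)}F$. Multiply $h$ by a constant to make the last supremum one. Corollary \ref{c:cap}, with $a=-\infty$, and \eqref{e:cacc} bound the measure $\mu$ of $B_\rho(y)\cap\{F\leq\frac12\}$ by $C\int_{8B}F\,d\mu$, and the same bound is trivial on the rest of $B_\rho(y)$. Undoing the normalization gives $\mu(B_\rho(y))\leq C_{\eta'}E|B|$, and Lemma \ref{l:korn} gives \eqref{e:local}.

Apply this at $y_0$ with radius $r(\eta)$. We get $\lambda_0$ with $|\lambda_0|\leq\Lambda$, where $\Lambda=\Lambda(\eta)\geq1$. For a large constant $C'=C'(n)$, set
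\[
\eta'=\eta\exp(-C'\Lambda)\, ,\qquad r=\min\{r(\eta),\,r(\eta'),\,(C'\Lambda)^{-1}\}\, .
\]
Given $y\in B$, choose $y_0,\dots,y_N=y$ on a minimal geodesic, with consecutive distances at most $r/2$ and $N\leq7/r$. Let $B^i=B_r(y_i)$ and $a_i=\fint_{\frac12B^i}F$. The mean value inequality gives $a_0\geq c\eta$. We claim that, for all $i$,
\begin{equation}\label{e:chain}
a_i\geq\eta'\, ,\qquad\fint_{B^i}|\nabla F-\lambda_0\nabla h|^2\leq C_\eta E\, .
\end{equation}
This holds for $i=0$. Suppose that it holds up to $i$. Since $w\leq F$, we have $\fint_{B^i}|\nabla F|\leq\Lambda\fint_{B^i}F+C_\eta\sqrt E$. As $\frac12B^{i+1}\subset B^i$, the Poincar\'e inequality gives
\[
a_{i+1}\geq(1-C\Lambda r)\,a_i-C_\eta\sqrt E\, .
\]
Iterating from $a_0$, we get $a_{i+1}\geq\eta'$ if $C'$ is large and $E$ is small. Thus \eqref{e:local} holds on $B^{i+1}$ with some $\lambda$. Comparing on $\frac12B^{i+1}$, where $\fint w^2\geq(\eta')^4$, gives $|\lambda-\lambda_0|^2\leq C_\eta E$. There are at most $7/r$ steps, so \eqref{e:chain} follows.

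In particular, \eqref{e:local} holds at every $y\in B$, and covering $B$ gives the lemma.
\end{proof}

\subsection{Integrability below the Kato exponent}

Subharmonicity alone bounds $\int F^{-a}|\nabla F|^2$ only for $a<1$. The next proposition passes the critical value. It combines hole filling, cf. \cite{Wi}, with a pointwise Hardy inequality in the spirit of \cite{H}. Integrals with negative powers of $F$ are taken over $\{F>0\}$.

\begin{Pro}\label{p:below}
There is $\kappa=\kappa(n)\in(0,\frac14]$ so that, if $B=B_s(z)$, $F\leq1$ on $4B$, and $\zeta$ is Lipschitz with compact support in $B$, then
\[
\int\zeta^2F^{-1-\kappa}|\nabla F|^2\leq C\int|\nabla\zeta|^2\, .
\]
\end{Pro}

\begin{proof}
Take $s=1$ and set $\mathcal E=\int|\nabla\zeta|^2$. Fix $a\in(0,1)$, and let $d(x)=\min\{1,\dist(x,\{F\geq a\})\}$ and $g=\max\{(F/a)^{1/4}-2^{-1/4},0\}$.

Suppose that $x\in B$, $F(x)<a/2$ and $d=d(x)<1$. There is a point at distance $d$ from $x$ where $F=a$. The subharmonic function $U=\max\{F/a-\frac34,0\}$ satisfies $U^{1/4}\leq Cg$, so the mean value inequality gives $\fint_{B_{2d}(x)}g\geq c$. Using $g\leq a^{-1/4}$, $g(x)=0$ and \eqref{e:max}, we get
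\begin{align*}
|\zeta(x)|&\leq C\fint_{B_{2d}(x)}|\zeta g|+Ca^{-1/4}\fint_{B_{2d}(x)}|\zeta-\zeta(x)|\\
&\leq Cd\,\mathcal M\big(|\zeta||\nabla g|+a^{-1/4}|\nabla\zeta|\big)(x)\, .
\end{align*}
Where $d=1$, we use $\int\zeta^2\leq C\mathcal E$ instead. The maximal theorem then gives
\begin{equation}\label{e:hardy}
a\int_{F<a/2}\frac{\zeta^2}{d^2}\leq C\sqrt a\int_{F>a/2}\zeta^2F^{-3/2}|\nabla F|^2+C\sqrt a\,\mathcal E\, .
\end{equation}

Cover $B\cap\{F<a\}$ by balls $B^i=B_{d(x_i)/100}(x_i)$, centered in this set, with the $\frac15B^i$ disjoint. The balls $16B^i$ lie in $\{F<a\}$ and have bounded overlap. Let $\eta\in(0,\frac12)$. If $F<\eta a$ on $2B^i$, then \eqref{e:cacc} gives
\[
\int_{B^i}\zeta^2\,d\mu\leq C\eta a\int_{2B^i}\big(|\nabla\zeta|^2+\zeta^2d^{-2}\big)\, .
\]
Otherwise, Lemma \ref{l:band} gives $\mu(B^i)\leq C_\eta\int_{8B^i}(F/a)\,d\mu$. If $\zeta_i$ is the average of $\zeta$ on $16B^i$, then $\int_{8B^i}(\zeta-\zeta_i)^2d\mu\leq Ca\int_{16B^i}|\nabla\zeta|^2$ by \eqref{e:cacc} and the Poincar\'e inequality. So in this case
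\[
\int_{B^i}\zeta^2\,d\mu\leq C_\eta\int_{8B^i}\zeta^2\,\frac Fa\,d\mu+C_\eta\,a\int_{16B^i}|\nabla\zeta|^2\, .
\]
Summing over $i$ and using \eqref{e:hardy} gives
\begin{align}\label{e:hole}
\int_{F<a}\zeta^2d\mu\leq{}&C_\eta\int_{F<a}\zeta^2\,\frac Fa\,d\mu\\
&+C\eta\sqrt a\int_{F>a/2}\zeta^2F^{-3/2}|\nabla F|^2+C_\eta\sqrt a\,\mathcal E\, .\notag
\end{align}

For $\sigma\in(0,1)$ and $\kappa\leq\frac14$, set $\varphi(F)=\int_F^1(a+\sigma)^{-1-\kappa}da$ and
\[
I=\int\zeta^2(F+\sigma)^{-1-\kappa}|\nabla F|^2\, ,\qquad J=\int\zeta^2\varphi(F)\,d\mu\, .
\]
Both are finite. We have
\begin{gather*}
\int_F^1\frac Fa\,(a+\sigma)^{-1-\kappa}da\leq(F+\sigma)^{-\kappa}\leq1+\kappa\,\varphi(F)\, ,\\
F^{-3/2}\int_0^{2F}\sqrt a\,(a+\sigma)^{-1-\kappa}da\leq C(F+\sigma)^{-1-\kappa}\, .
\end{gather*}
Integrating \eqref{e:hole} against $(a+\sigma)^{-1-\kappa}da$ on $(0,1)$ and using \eqref{e:cacc} therefore gives
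\[
J\leq C_\eta\,\kappa J+C\eta\,I+C_\eta\,\mathcal E\, .
\]
On the other hand, integration by parts gives $I=J+2\int\zeta\varphi(F)\langle\nabla\zeta,\nabla F\rangle$. Since $\varphi(F)^2(F+\sigma)^{1+\kappa}\leq C$, it follows that $I\leq2J+C\mathcal E$. Choosing $\eta$ and then $\kappa$ small gives $I\leq C\mathcal E$. Now let $\sigma\to0$.
\end{proof}

\section{The monotonicity formula}

In this section, $M$ is also nonparabolic. Recall that $G\to0$ at infinity, \cite{LY}, so the level sets of $G$ are compact.

\subsection{The Green's function}

The first lemma does not require any assumption on volume growth. Let $G^+(R)$ and $G^-(R)$ be the maximum and minimum of $G$ at distance $R$ from $p$, and let $V(R)=|B_R(p)|$. By the maximum principle, $G\geq G^-(R)$ on $B_R(p)$ and $G\leq G^+(R)$ outside it.

\begin{Lem}\label{l:osc}
If $G$ is normalized by $\Delta G=-\delta_p$, then for all $R>0$
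\[
c\,\frac{R^2}{V(R)}\leq G^-(R)-G^-(2R)\leq G^+(R)-G^-(2R)\leq C\,\frac{R^2}{V(R)}\, .
\]
\end{Lem}

\begin{proof}
Let $b(R)=G^-(R)-G^-(2R)$ and $y(R)=b(R)V(R)/R^2$. The weak Harnack inequality for $G-G^-(2R)$ gives
\[
\fint_{B_{3R/2}(p)}\big(G-G^-(2R)+R|\nabla G|\big)\leq C\,b(R)\, .
\]
The mean value inequality then gives $G^+(R)-G^-(2R)\leq Cb(R)$. Testing the equation against a cutoff gives $R\leq C\int_{B_R(p)}|\nabla G|$, so $y(R)\geq c$.

It remains to bound $y$ from above. Since $\int_{t_1<G<t_2}|\nabla G|^2=t_2-t_1$, the energy of $G$ on $B_{4R}(p)\setminus B_{R/2}(p)$ is at most
\[
G^+(R/2)-G^-(4R)\leq C\,\big(b(R/2)+b(R)+b(2R)\big)\, .
\]
Also, $b(R)$ is at most $R$ times the supremum of $|\nabla G|$ on $B_{2R}(p)\setminus B_R(p)$. The mean value inequality for $|\nabla G|^2$ gives
\[
y(R)^2\leq C_0\max\{y(R/2),\,y(R),\,y(2R)\}\, ,
\]
with $C_0=C_0(n)$. If $y(R)\geq2C_0$, iteration produces $R_j\in[2^{-j}R,2^jR]$ with $y(R_j)\geq2^{2^j}C_0$. This is impossible, since $y(R)\leq G^-(R)V(R)/R^2$ is bounded as $R\to0$ and is $O(R^{n-2})$ as $R\to\infty$.
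\end{proof}

The next fact is known, cf. \cite{ShS}, and we include the short proof.

\begin{Lem}\label{l:conn}
Regular level sets of $G$ are connected.
\end{Lem}

\begin{proof}
By the splitting theorem, \cite{ChG}, a complete manifold with $\Ric\geq0$ and more than one end has linear volume growth. Since $M$ is nonparabolic, $M$ and its double covers have one end. By the maximum principle, both sides of a regular level set are then connected. If the level set is disconnected, one of its components does not separate $M$. Cutting two copies of $M$ along this component and gluing crosswise gives a connected double cover with two ends, a contradiction.
\end{proof}

For $\beta>0$, the quantity $(n-2)A_\beta(r)$ is the flux of the $C^1$ vector field $-|\nabla u|^\beta\nabla G$ through $\{u=r\}$. Apply the divergence theorem after cutting off near the critical set, and then remove the cutoff. With the coarea formula, this shows that $A_\beta$ is locally absolutely continuous. At regular values,
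\begin{equation}\label{e:Ap}
A_\beta'(r)=r^{1-n}\int_{u=r}\Big\langle\nabla|\nabla u|^\beta,\frac{\nabla u}{|\nabla u|}\Big\rangle\, .
\end{equation}
By Sard's theorem, it suffices to prove \eqref{e:main}.

\subsection{Normalizing at a level set}

Fix a regular level set $\Sigma=\{u=r\}$. Scale the metric so that $\dist(p,\Sigma)=1$, and multiply the volume measure by a constant so that $V(1)=1$. The estimates above are unaffected. For a constant multiple of $G$, to be chosen next and still called $G$, let $t$ be its value on $\Sigma$ and set
\[
h=t-G\, ,\qquad\Omega=\{h>0\}\, ,\qquad m(\tau)=\max_{h=\tau}F\, .
\]

\begin{Lem}\label{l:norm}
The multiple can be chosen so that $m(0)=1$ and:
\begin{enumerate}
\item $t\geq c$, and the flux $\int_{h=\tau}w$ is a constant in $[c,C]$.
\item If $|h(x)|\leq c$ and $R=\dist(p,x)$, then $R\geq\frac12$ and $w\leq C/R$ on $B_{R/4}(x)$. If $x\in\Sigma$, then also $V(R)\leq CR^2$.
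\item $F\leq m(\tau)$ on $\{h\geq\tau\}$, and $|m(\tau)-1|\leq C|\tau|$ for $|\tau|\leq c$.
\end{enumerate}
\end{Lem}

\begin{proof}
Begin with $\Delta G=-\delta_p$. We have $t=G^-(1)$. Lemma \ref{l:osc} gives $t\geq c$, $G\geq t+c$ on $B_{1/2}(p)$, and $G\leq t+C$ outside $B_{1/8}(p)$. The gradient estimate for $t+C-G$ on $B_{3R/4}(x)$ gives the bound on $w$ in (2). If $x\in\Sigma$, then $R\geq1$ and
\[
t\leq G^+(R)\leq G^-(2)+CR^2/V(R)\leq t-c+CR^2/V(R)\, ,
\]
which gives the volume bound.

By Laplacian comparison, $\dist(p,\cdot)^{2-n}$ is subharmonic away from $p$. Thus $G-t\geq c\,(\dist(p,\cdot)^{2-n}-1)$ on $B_1(p)\setminus B_{1/2}(p)$, and $w\geq c$ at a point of $\Sigma$ nearest to $p$. Hence $c\leq m(0)\leq C$, and multiplying $G$ by a factor in $[c,C]$ makes $m(0)=1$.

Since $F$ is subharmonic and tends to zero at infinity, $F\leq m(\tau)$ on $\{h\geq\tau\}$. The maximum principle for $F$ minus an affine function of $h$ shows that $m$ is convex. It is bounded on $[-c,c]$ by (2), so it is Lipschitz on a smaller interval.
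\end{proof}

Define the vector field
\[
Y=t^{-1}(G\nabla F-F\nabla G)=t^{-1}G^2\,\nabla(F/G)\, ,\qquad\dv Y=(G/t)\,\mu\, ,
\]
and, for regular values $\tau$ of $h$ and $\epsilon>0$, set
\[
D(\tau)=-\int_{h=\tau}\langle Y,\nn\rangle\, ,\qquad D=D(0)\, ,\qquad D_\epsilon=-\int_\Sigma F^{-\epsilon}\langle Y,\nn\rangle\, .
\]
The function $|\nabla u|^{\beta_0}$ is a constant multiple of $F/G$. By \eqref{e:Ap}, $D(\tau)$ is a positive multiple of $-A_{\beta_0}'$ at the corresponding radius. It is therefore nonnegative by \cite{CM}; see also \cite{AFM}, \cite{GV}. The divergence theorem gives
\begin{equation}\label{e:D}
0\leq D(\tau)\leq D\ \text{ for }\tau\geq0\, ,\qquad\mu(\{0<h<c\})\leq2D\, .
\end{equation}
More generally, if $\xi\in W^{1,2}$ is continuous with compact support in $\overline\Omega$, then
\begin{equation}\label{e:div}
-\int_\Sigma\xi\,\langle Y,\nn\rangle=\int_\Omega\xi\,\frac Gt\,d\mu+\int_\Omega\langle\nabla\xi,Y\rangle\, .
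\end{equation}
We will apply this to functions involving $F^{-\epsilon}$. In these, $F^{-\epsilon}$ is to be read as $\max\{F,\sigma\}^{-\epsilon}$ with $0<\sigma<\min\{\frac12,\min_\Sigma F\}$. No estimate will depend on $\sigma$. On $\Omega$, for $\epsilon\leq\kappa/2$,
\begin{equation}\label{e:crude}
\begin{gathered}
0\leq F^{-\epsilon}-1\leq C\epsilon F^{-\kappa}\, ,\qquad|\nabla F^{-\epsilon}|\leq\epsilon F^{-1-\kappa}|\nabla F|\, ,\\
|Y|\leq|\nabla F|+CFw\, .
\end{gathered}
\end{equation}

We will show that $D_\epsilon\geq(1-C\epsilon)D$. The next lemma does this when $D$ is not small.

\begin{Lem}\label{l:large}
If $\epsilon\leq\kappa/2$, then $D_\epsilon\geq D-C\epsilon$.
\end{Lem}

\begin{proof}
Cover $\Sigma$ by balls $B=B_{R/100}(x)$, where $x\in\Sigma$ and $R=\dist(p,x)$, using at most $C$ balls for each dyadic range of $R$. Let $\chi$ be the maximum of the standard cutoffs that are one on $B$ and supported in $2B$. Apply \eqref{e:div} with $\xi=\chi\,(F^{-\epsilon}-1)\geq0$. By \eqref{e:crude}, Lemma \ref{l:norm}(2) and Proposition \ref{p:below},
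\begin{align*}
D-D_\epsilon&\leq C\epsilon\sum_B\int_{2B}\big(F^{-1-\kappa}|\nabla F|^2+R^{-2}F^{1-\kappa}\big)\\
&\leq C\epsilon\sum_B\frac{V(R)}{R^2}\,R^{-\beta_0(1-\kappa)}\leq C\epsilon\, .\qedhere
\end{align*}
\end{proof}

\subsection{Almost conical level sets}

When $D$ is small, we need estimates that are linear in $D$.

\begin{Pro}\label{p:small}
There is $D_*=D_*(n)>0$ so that, if $D\leq D_*$ and $\epsilon\leq\kappa/2$, then $D_\epsilon\geq(1-C\epsilon)D$.
\end{Pro}

\begin{proof}
We will choose small constants $\gamma$, $s_0$ and $D_*$, in this order, depending only on $n$. In this proof, $C$ is independent of these choices, while $\bar C$ may depend on $\gamma$ and $s_0$. Fix a regular value $s\in[s_0,2s_0]$ of $h$, and set $\Sigma'=\{h=s\}$ and $S=\{0<h<2s\}$. Since $w\leq1$ on $\Omega$, we have $B_s(y)\subset S$ for $y\in\Sigma'$.

\smallskip
\emph{Step 1: an affine approximation along $\Sigma'$.}
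Choose $y_0\in\Sigma'$ with $F(y_0)=m(s)\geq1-Cs$, and extend it to a maximal $\frac s{200}$-separated set $\{y_i\}\subset\Sigma'$. By Lemma \ref{l:conn}, we can order the points so that each $y_i$, $i\geq1$, is within $\frac s{64}$ of an earlier one. Let $B^i=B_{s/16}(y_i)$. We claim that there are at most $\bar C$ of these balls, and that there is a function $L=\lambda h+a$ so that $\phi=F-L$ satisfies
\begin{equation}\label{e:step1}
|\lambda|\leq C\, ,\qquad\sup_S|L-1|\leq Cs\, ,\qquad\int_{B^i}|\nabla\phi|^2+\phi^2\leq\bar CD\, .
\end{equation}

If $\sup_{B^i}F\geq\frac12$, then $y_i\in B_C(p)$ by Lemma \ref{l:norm}(2). So there are at most $\bar C$ such $i$, and for them $|B^i|\geq1/\bar C$. For each such $i$, Lemma \ref{l:korn}, \eqref{e:D} and the Poincar\'e inequality give $L_i=\lambda_ih+a_i$ so that $F-L_i$ satisfies the integral bound in \eqref{e:step1} on $B^i$.

Set $L=L_0$. The functions $\max\{\phi,0\}$ and $\max\{L-1,0\}$ are subharmonic and at most $|\phi|$ on $B^0$. By the mean value inequality, both are at most $\bar C\sqrt D\leq s$ on $\frac12B^0$. Thus $L(y_0)\geq1-Cs$, and the gradient estimate for $1+2s-L$ gives $|\lambda|\leq C$. This proves the first two bounds.

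Suppose that the third holds on $B^j$, and that $y_i$ is within $\frac s{64}$ of $y_j$. Then $\frac12B^i\subset B^j$, so $\fint_{\frac12B^i}F\geq\frac34$. Hence $L_i$ is defined, and comparing on $\frac12B^i$ gives $|\lambda_i-\lambda|+|a_i-a|\leq\bar C\sqrt D$. This gives the bound on $B^i$. The induction has at most $\bar C$ steps, so the claim follows when $D_*$ is small. In particular,
\begin{equation}\label{e:near1}
\sup_{B_{s/32}(y)}F\geq1-Cs\qquad\text{for every }y\in\Sigma'\, .
\end{equation}

\smallskip
\emph{Step 2: the slab is thin.}
We claim that there is $C_1=C_1(n)\geq1$ so that, for $x\in S$,
\begin{equation}\label{e:thin}
\ell\equiv\dist(x,\Sigma')\leq\max\{s/32,\ C_1|h(x)-s|\}\, .
\end{equation}
Suppose first that $s/32<\ell\leq c$, and let $y\in\Sigma'$ be nearest to $x$. Lemma \ref{l:norm}(3) gives $F\leq1+C\ell$ on $B_{4\ell}(y)$. By \eqref{e:near1} and the weak Harnack inequality, $F\geq\frac12$ somewhere in $B_{\ell/2}(x)$. However, $h-s$ has a sign on $B_\ell(x)$, so $w\leq C|h(x)-s|/\ell$ on $B_{\ell/2}(x)$. This gives \eqref{e:thin} whenever $\ell\leq c$. If $C_1s<c$, the set $\{\ell\leq c\}$ is thus open and closed in $S$. By the maximum principle, every component of $S$ meets $\Sigma'$, so the claim follows.

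\smallskip
\emph{Step 3: the set where $F$ drops.}
Let $K=\overline S\cap\{F\leq1-\gamma\}$ and $\rho=2C_1s$. By \eqref{e:thin}, the balls $B_\rho(y_i)$ cover $\overline S$. We have $F\leq1+Cs$ on $B_{8\rho}(y_i)$. Multiply $h$ by a constant so that this bound becomes one. If $s_0$ is small depending on $\gamma$, then \eqref{e:near1} allows us to apply Corollary \ref{c:cap} on $B_\rho(y_i)$, with $\gamma/2$ and with $\{h>0\}$. Insert the resulting functions $\zeta$ in Proposition \ref{p:below} and sum over $i$. Using \eqref{e:D}, we get
\begin{equation}\label{e:K}
|K|+\int_KF^{-1-\kappa}|\nabla F|^2\leq\bar CD\, .
\end{equation}

\smallskip
\emph{Step 4: a Rellich identity.}
Let $S_0=\{0<h<s\}$. We will show that
\begin{equation}\label{e:slab}
\int_{S_0}|\nabla\phi|^2+\phi^2\leq\bar CD\, .
\end{equation}
Let $v$ be harmonic on $S$ with $v-\phi\in W^{1,2}_0(S)$. It is smooth up to $\Sigma$, and $\phi\leq v\leq Cs$. As in \eqref{e:trunc}, and by \eqref{e:tan} and \eqref{e:D},
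\[
\int_S|\nabla(v-\phi)|^2+|\nabla^Tv|^2\leq CD\, .
\]
Set $s'=s+s/(32C_1)$ and $S_1=\{s\leq h<s'\}$. By \eqref{e:thin}, $S_1$ lies in the union of the $B^i$. Hence \eqref{e:step1} and \eqref{e:K} give
\begin{equation}\label{e:exc}
\int_{S_1\cup(K\cap S)}|\nabla v|^2+\phi^2\leq\bar CD\, .
\end{equation}

Let $\Phi$ be the piecewise linear function with $\Phi(0)=0$, $\Phi(s)=s$, and $\Phi=0$ on $[s',\infty)$. The vector field $X=\Phi(h)\nabla h$ vanishes on $\Sigma$. Integrating the divergence of $|\nabla v|^2X-2\langle X,\nabla v\rangle\nabla v$ gives
\begin{equation}\label{e:rellich}
\int_S\Phi'(h)\,w^2\big(|\nabla v|^2-2|\nabla^Tv|^2\big)=-2\int_S\Phi(h)\Hess_h(\nabla v,\nabla v)\, .
\end{equation}
For $x\in S_0\cup S_1$, the ball $B_{h(x)/3}(x)$ lies in $S$. The gradient estimate for $Cs-v$ gives $\Phi(h)|\nabla v|\leq C(s+1-F)$. Let $\Gamma=\sqrt{\Delta F}+|\nabla(v-\phi)|$ on $\{w>0\}$, so that $\int_S\Gamma^2\leq CD$. By \eqref{e:hess} and $|\lambda|\leq C$, we have $|\Hess_h|\leq C(1+|\nabla v|+\Gamma)$ there, while $\Hess_h=0$ almost everywhere on $\{w=0\}$. Since $\Phi\leq s$, it follows that
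\[
\Phi(h)\,|\Hess_h|\,|\nabla v|^2\leq C(s+1-F)\big(|\nabla v|^2+\Gamma^2\big)\, .
\]
Off $K$, we have $1-F\leq\gamma$ and $w\geq\frac12$. Thus \eqref{e:exc} and \eqref{e:rellich} give
\[
\int_{S_0}|\nabla v|^2\leq\bar CD+C(s+\gamma)\int_{S_0}|\nabla v|^2\, .
\]
We choose $\gamma$ and $s_0$ so that the last term can be absorbed. This gives the gradient bound in \eqref{e:slab}. The bound for $\phi^2$ follows from it, \eqref{e:exc}, and the identity $\int_S\Phi'(h)w^2\phi^2=-2\int_S\phi\,\langle\nabla\phi,X\rangle$.

\smallskip
\emph{Step 5: the flux.}
Writing $F=L+\phi$ gives
\[
Y=\alpha\nabla h+t^{-1}(G\nabla\phi-\phi\nabla G)\, ,\qquad\alpha=\lambda+a/t\, .
\]
By the coarea formula and \eqref{e:D}, $|\int_{S_0}\langle Y,\nabla h\rangle|\leq sD$. Since $cs\leq\int_{S_0}w^2\leq Cs$, \eqref{e:slab} gives $|\alpha|\leq\bar C\sqrt D$. Hence $\int_{S_0}|Y|^2\leq\bar CD$.

Apply \eqref{e:div} with $\xi=\max\{1-h/s,0\}\,(F^{-\epsilon}-L^{-\epsilon})$. The left side is $D_\epsilon-a^{-\epsilon}D$. We have $\xi\geq-C\epsilon$. On $S_0\setminus K$,
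\[
|\nabla\xi|\leq\bar C\epsilon\,(|\phi|+|\nabla\phi|)\, ,
\]
while on $S_0\cap K$, \eqref{e:crude} gives
\[
|\nabla\xi||Y|\leq\bar C\epsilon\,(1+F^{-1-\kappa}|\nabla F|^2)\, .
\]
By \eqref{e:D}, \eqref{e:K} and \eqref{e:slab}, we get $D_\epsilon-a^{-\epsilon}D\geq-\bar C\epsilon D$. Since $|a-1|\leq Cs$, the proposition follows.
\end{proof}

\subsection{Monotonicity of $A_\beta$}

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $\beta\geq\beta_0$ is \cite{CM}. Let $\beta=(1-\epsilon)\beta_0$ with $0<\epsilon\leq\kappa/2$. Proposition \ref{p:small} when $D\leq D_*$, and Lemma \ref{l:large} when $D>D_*$, give $D_\epsilon\geq(1-C\epsilon)D$. Let $W=\max_\Sigma|\nabla u|$ in the original normalization, so that $|\nabla u|^{\beta_0}=W^{\beta_0}F$ on $\Sigma$. By \eqref{e:Ap}, there is $k>0$ with
\[
-A_{\beta_0}'(r)=kD\, ,\qquad-A_\beta'(r)=(1-\epsilon)\,W^{-\epsilon\beta_0}\,kD_\epsilon\, .
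\]
The sharp gradient estimate of \cite{C} gives $W\leq1$. Thus \eqref{e:main} holds once $\epsilon$ is small enough that $(1-\epsilon)(1-C\epsilon)\geq\frac12$.
\end{proof}

\section{Examples}

The first example shows that no argument using only the region $\{u\geq r\}$ can go below $\beta_0$.

\begin{Exa}\label{x:boundary}
Let $T\subset\RR^n$ be the open $\frac12$-neighborhood of the unit sphere of $\RR^{n-1}\times\{0\}$. Cut two copies of $\RR^n\setminus T$ along the disk $\{x_n=0,\ |x|\leq\frac12\}$ and glue them crosswise. For $R\geq3$, remove $\{|x|>R\}$ from the second copy. The result is a flat manifold with compact boundary and one Euclidean end. Let $G_R$ be harmonic, equal to one on the boundary, and tending to zero at infinity. Set $u=G_R^{1/(2-n)}$. If $H$ is the mean curvature of the boundary with respect to $\nabla u/|\nabla u|$, then \eqref{e:Ap} and $\Delta u=(n-1)|\nabla u|^2/u$ give
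\[
A_\beta'(1)=\beta\int_{u=1}|\nabla u|^\beta\,\big((n-1)|\nabla u|-H\big)\, .
\]
On the boundary over $\partial T$, both $H$ and $|\nabla u|$ are bounded independently of $R$. On the second copy, $1-G_R\geq1-G_3\geq c$ at $|x|=2$. Comparison with $c\,(|x|^{2-n}-R^{2-n})$ gives $|\nabla u|\geq cR^{1-n}$ on the sphere $|x|=R$, where $H=-(n-1)/R$. Therefore
\[
A_\beta'(1)\geq cR^{\,n-2-(n-1)\beta}-C\, ,
\]
with constants independent of $R$. If $0<\beta<\beta_0$, this is positive for large $R$.
\end{Exa}

The manifolds in Theorem \ref{t:small} will be thin cones over the following cross section.

\begin{Lem}\label{l:skew}
There is a smooth closed convex hypersurface $N\subset\RR^n$ whose first nonzero eigenvalue is simple, with eigenfunction $\phi$ satisfying $\int_N\phi^3>0$.
\end{Lem}

\begin{proof}
Let $m=n-1$, let $z=z_1,\dots,z_n$ be the coordinates on $\Sph^m$, and set $f=z^2+z^3$. For small $\theta>0$, the metric $e^{2\theta f}g_{\Sph^m}$ is $O(m)$-invariant with positive curvature, so it is the metric of a convex hypersurface of revolution. The eigenvalue $m$ splits into a simple eigenvalue, coming from $z_1$, and one of multiplicity $m$, coming from the other $z_j$. Their derivatives at $\theta=0$ are
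\[
\dot\lambda_j=\frac{\int f\,\big(m-2-(m^2+m-2)z_j^2\big)}{\int z_j^2}\, .
\]
Since $\int z_1^4>\int z_1^2z_2^2$, the simple eigenvalue is the smaller one. Its eigenfunction is $\phi=z+\theta\dot\phi+O(\theta^2)$, where
\[
(\Delta+m)\dot\phi=-\dot\lambda_1z-2mfz-(m-2)\langle\nabla f,\nabla z\rangle\, .
\]
We have $z^2=(\Delta+m)\xi$ for $\xi=(2/m-z^2)/(m+2)$. Integrating by parts,
\begin{align*}
\frac d{d\theta}\Big|_{\theta=0}\int\phi^3e^{m\theta f}&=\int3z^2\dot\phi+mfz^3\\
&=\frac{4(m-1)}{m+2}\int f\,\big((m+3)z^3-3z\big)\, .
\end{align*}
This is positive because $(m+3)z^3-3z$ is a spherical harmonic of degree three. Since $\int z^3=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
We work first on the cylinder $N\times\RR$, with coordinates $(y,x)$. Let $\phi_j$, $j\geq1$, be orthonormal nonconstant eigenfunctions of $N$ with eigenvalues $k_j^2$, where $\phi_1=\phi$ and $k=k_1$. Choose $y_0$ with $\phi(y_0)<0$. The function
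\[
h=\max\{x,0\}-|N|\sum_{j\geq1}\frac{\phi_j(y_0)\phi_j(y)}{2k_j}\,e^{-k_j|x|}
\]
satisfies $\Delta h=|N|\,\delta_{(y_0,0)}$. For $x>0$, write $h=x+\psi$. Then $\psi=\alpha e^{-kx}\phi+O(e^{-k_2x})$ as $x\to\infty$, with $\alpha>0$, and likewise for derivatives. For large $\tau$, the level set $\{h=\tau\}$ is a graph near $x=\tau$, and the entropy
\[
\mathcal S(\tau)=\int_{h=\tau}w\log w
\]
tends to zero as $\tau\to\infty$. We claim that it is negative for arbitrarily large $\tau$.

Let $\chi\geq0$ be a smooth bump function with integral one, and let $\chi_T=\chi(\cdot-T)$ with $T$ large. Both $\int\chi_T(h)w^2$ and $\int\chi_T(h)\,\partial_xh$ equal $|N|$. Hence
\[
\int\chi_T(\tau)\,\mathcal S(\tau)\,d\tau=\int_{N\times\RR}\chi_T(h)\,\big(w^2\log w-w^2+\partial_xh\big)\, .
\]
With $P=\partial_x\psi$ and $Q=|\nabla^N\psi|^2$, we have $w^2=(1+P)^2+Q$, so
\[
w^2\log w-w^2+\partial_xh=\tfrac12(P^2-Q)+\tfrac13P^3+PQ+O(e^{-4kx})\, .
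\]
Expand $\chi_T(h)=\chi_T(x)+\chi_T'(x)\psi+O(\psi^2)$. The quadratic term drops out, since $\int_N(P^2-Q)=0$ for each $x>0$. Integrating by parts in $x$, the cubic term is the integral of $\chi_T(x)$ against
\[
\int_N\Big(\tfrac13P^3+PQ-\tfrac12\,\partial_x\big(\psi\,(P^2-Q)\big)\Big)\, .
\]
Using $\int_N\phi|\nabla\phi|^2=\frac{k^2}2\int_N\phi^3$, this equals
\[
\Big(-\frac13-\frac12+\frac34\Big)\,k^3\alpha^3e^{-3kx}\int_N\phi^3+o(e^{-3kx})\, .
\]
The coefficient is $-\frac1{12}$, which proves the claim. We can therefore fix large $\tau_1<\tau_2$ with $\mathcal S(\tau_1)<\mathcal S(\tau_2)$.

We now approximate the cylinder by nonparabolic manifolds. Translate $N$ so that it encloses the origin, and let $\|\cdot\|$ be the convex homogeneous function equal to one on $N$. Let $\Theta$ be smooth, convex and nondecreasing, constant near zero, with $\Theta(s)=s$ for $s\geq\frac12$. The graph
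\[
M_\sigma=\big\{(y,x)\in\RR^n\times\RR:\ \sigma x=\Theta(\|y\|)-1\big\}
\]
is smooth, convex and conical at infinity. So it has nonnegative sectional curvature and Euclidean volume growth. As $\sigma\to0$, it converges smoothly on compact sets to $N\times\RR$.

Let $G_\sigma$ be its Green's function with pole $(y_0,0)$ and flux $|N|$. By Lemma \ref{l:osc}, the functions $G_\sigma^-(1)-G_\sigma$ subconverge smoothly away from the pole. The limit is bounded above near the pole, has flux $|N|$ around it, and grows at most linearly. It thus differs from $h$ by a harmonic function of at most linear growth, that is, by an affine function of $x$. This function is constant, since neither $G_\sigma$ nor $h$ has any flux through $\{x=-1\}$. Thus, along a subsequence, $h_\sigma=c_\sigma-G_\sigma\to h$ for suitable constants $c_\sigma$. Since $G_\sigma>0$ and $h$ is unbounded above, $c_\sigma\to\infty$.

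By the maximum principle, $\{h_\sigma=\tau_i\}$ lies in $\{|x-\tau_i|<1\}$ for small $\sigma$, so it converges smoothly to $\{h=\tau_i\}$. Let $r_1<r_2$ be the values of $u$ on these two level sets. Up to a positive factor independent of $i$,
\[
A_\beta(r_i)=(c_\sigma-\tau_i)^{-\beta/\beta_0}\int_{h_\sigma=\tau_i}|\nabla h_\sigma|^{1+\beta}\, .
\]
At $\beta=0$, both right sides equal $|N|$. The difference of their $\beta$-derivatives there, the first minus the second, converges to $\mathcal S(\tau_1)-\mathcal S(\tau_2)<0$. Fixing a small $\sigma$, we get $A_\beta(r_1)<A_\beta(r_2)$ for all sufficiently small $\beta>0$.
\end{proof}

\begin{thebibliography}{AFM}

\bibitem[AFM]{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. 222 (2020), 1033--1101.

\bibitem[AM]{AM} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. PDE 59 (2020); arXiv:1606.02489.

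\bibitem[BFM]{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE 17 (2024).

\bibitem[Bu]{Bu} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem[ChC]{ChC} J. Cheeger and T.H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem[ChG]{ChG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem[CY]{CY} S.Y. Cheng and S.T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[C]{C} T.H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

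\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi II, \emph{Ricci curvature and monotonicity for harmonic functions}, Calc. Var. PDE 49 (2014), 1045--1059; arXiv:1209.4669.

\bibitem[GV]{GV} N. Gigli and I.Y. Violo, \emph{Monotonicity formulas for harmonic functions in ${\rm RCD}(0,N)$ spaces}, J. Geom. Anal. 33 (2023); arXiv:2101.03331.

\bibitem[H]{H} P. Haj\l asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem[LS]{LS} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984), 279--301.

\bibitem[LY]{LY} P. Li and S.T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[SC]{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem[ShS]{ShS} Z. Shen and C. Sormani, \emph{The codimension one homology of a complete manifold with nonnegative Ricci curvature}, Amer. J. Math. 123 (2001), 515--524.

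\bibitem[SW]{SW} E.M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem[Wa]{Wa} Y.-Z. Wang, \emph{Elliptic monotonicity formulas for $p$-Green functions}, arXiv:2611.32756.

\bibitem[Wi]{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\bibitem[W]{W} T. Wolff, \emph{Counterexamples with harmonic gradients in $\RR^3$}, in Essays on Fourier analysis in honor of Elias M. Stein, Princeton Univ. Press, 1995, 321--384.

\end{thebibliography}

\end{document}
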